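# Exact finite-size scaling of the Schmidt gaps in the random Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling of the gaps in the entanglement spectrum of the random transverse-field Ising chain, for the exact ground state and without renormalization-group assumptions. For a general class of disorder distributions, we prove that the mean Schmidt gap obeys finite-size scaling with $\beta=(3-\sqrt5)/2$ and $\nu=2$. The scaling function is universal, and we give its Laplace transform for every position of the cut. The same function governs the higher gaps, with logarithmic factors fixed by the largest power of two dividing the index of the gap. In particular, the ratio of the second mean gap to the first is asymptotic to $(\ln L)^2/80$ for $L$ spins.

## I. Introduction

The entanglement spectrum (ES) is the list $\lambda_1\ge\lambda_2\ge\dots$ of eigenvalues of a reduced density matrix. It carries information that no single entropy retains [1]. Its simplest feature, the Schmidt gap $\Delta\lambda=\lambda_1-\lambda_2$, has been proposed as a substitute for a local order parameter [2].

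Torlai, McAlpine and De Chiara [3] tested this proposal in disordered chains. For the random Ising chain with uniformly distributed couplings and up to 256 spins, they assumed a finite-size scaling form for the mean gap, fixed $\nu=2$, and fitted the exponent $0.39\pm0.01$. This is compatible with Fisher's magnetization exponent $\beta=(3-\sqrt5)/2$ [4].

The strong-disorder renormalization group (RG) suggests an explanation. Each cluster straddling the cut contributes one bit of entanglement, and these clusters are generated by a renewal process [5,6]. Devakul, Majumdar and Huse deduced that the fraction of unentangled cuts decays as $L^{-\beta/2}$ [7]. The same process occurs in Sinai diffusion [8], and Cheliotis constructed it rigorously for an infinite Brownian path without drift [9].

These works anticipate the exponent and, implicitly, the logarithms found below. They give neither a finite-size scaling function nor error bounds for the true ES, which is not flat. Error bounds matter here because the mean gap comes from a vanishing fraction of the samples.

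In this paper we prove the scaling form assumed in Ref. [3], compute its scaling function, and extend it to every gap of the ES. The proof rests on an exact integral representation of the ES, which we estimate through the extrema of two random walks. Related random-walk descriptions appear in Refs. [10,11].

## II. Random transverse-field Ising model

We consider the open chain
$$H=-\sum_{i=1}^{L-1}J_i\sigma^x_i\sigma^x_{i+1}-\sum_{i=1}^Lh_i\sigma_i^z,\qquad h_i=e^{\mu}\bar h_i .\tag{1}$$
The $J_i$ and $\bar h_i$ are two independent sequences of positive i.i.d. variables with $[\ln J]_D=[\ln\bar h]_D$, where $[\cdot]_D$ is the disorder average. We assume that $|\ln J|$ and $|\ln\bar h|$ have some finite exponential moment, and that
$$\sigma^2=\operatorname{Var}\ln J+\operatorname{Var}\ln\bar h>0 .$$
The critical point is $\mu=0$. The model of Ref. [3] has $\sigma^2=2$ and $\mu=\ln h^{\max}$.

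Cut the chain into parts of $N_1$ and $N_2$ spins. For a large parameter $\Lambda$, put
$$\ell_a=\sigma^2N_a/\Lambda^2,\qquad \delta=\mu\Lambda/\sigma^2 .$$

To describe the scaling function, let $\phi=(1+\sqrt5)/2$, so that $\beta=2-\phi$ and $\beta(3-\beta)=1$. For $p_1,p_2>0$ and $\Gamma>0$ define
$$\kappa_a=\sqrt{\delta^2+2p_a},\qquad u_a=\kappa_a\coth\kappa_a\Gamma-\delta,\qquad S=\prod_{a=1}^2\frac{\kappa_a}{\sinh\kappa_a\Gamma}.$$
With primes denoting $d/d\Gamma$, consider
$$y''=\Big[\tfrac14(u_1-u_2)^2-\tfrac12(u_1+u_2)'\Big]y .\tag{2}$$
The bracket is $\Gamma^{-2}$ plus an even function analytic at zero. There are therefore solutions $y_+=\Gamma^{\phi}[1+O(\Gamma^2)]$ and $y_-=\Gamma^{1-\phi}[1+O(\Gamma^2)]$. Set
$$\hat\Phi(p_1,p_2,\delta)=\beta\int_0^\infty\Big[\Gamma^{-1-\beta}-e^{-\delta\Gamma}S^{3/2}y_+\Big]d\Gamma .\tag{3}$$

**Theorem.** *Let $\Lambda\to\infty$ in either of two regimes:*

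*(i) $\ell_1,\ell_2$ tend to positive finite limits and $\delta$ tends to a finite limit;*

*(ii) $\delta>0$ is fixed and $\ell_1,\ell_2\to\infty$.*

*Write $\Delta\lambda_k=\lambda_k-\lambda_{k+1}$ and $k=2^vj$ with $j$ odd. Then*
$$[\Delta\lambda_k]_D=\frac{(\ln\Lambda)^{2v}}{10^v(2v)!}\,\Lambda^{-\beta}\Big[A_j\,\Phi(\ell_1,\ell_2,\delta)+o(1)\Big].\tag{4}$$
*The constants $A_j\ge0$ depend only on $j$ and the laws of $J$ and $\bar h$, and $A_1>0$. The function $\Phi$ is positive, continuous and independent of those laws. It is determined by*
$$p_1p_2\int_0^\infty\!\!\int_0^\infty e^{-p_1\ell_1-p_2\ell_2}\,\Phi\,d\ell_1d\ell_2=\hat\Phi(p_1,p_2,\delta).\tag{5}$$
*In regime (ii) its limit is, with $\Gamma_E$ the Euler gamma function,*
$$\Phi(\infty,\infty,\delta)=\frac{2^{1+\phi}\beta\,\Gamma_E(\phi+\frac12)}{\sqrt\pi\,\Gamma_E(\phi)}\,\delta^\beta .\tag{6}$$

For equal halves take $\Lambda=\sigma\sqrt L$ and $F(\delta)=\Phi(\frac12,\frac12,\delta)$. Throughout the critical window,
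$$[\Delta\lambda]_D\sim A_1(\sigma^2L)^{-\beta/2}F\Big(\frac{\mu\sqrt L}{\sigma}\Big),\qquad
\frac{[\Delta\lambda_{2^v}]_D}{[\Delta\lambda]_D}\sim\frac{(\ln L)^{2v}}{40^v(2v)!}.\tag{7}$$
The first relation is the scaling form of Ref. [3]. The second contains no adjustable constant.

Below, $C$ and $c$ are positive constants. They may depend on the disorder laws, on $k$, and on the limiting values of $\ell_a$ and $\delta$.

## III. Entanglement spectrum of a single sample

### A. Integral representation

Number the spins of each side outward from the cut, and call the central bond $J_0$. We omit the side index $a$ when discussing one side. Define the $N_a\times N_a$ matrix $B_a$ by
$$(B_af)_i=h_if_i-J_if_{i+1},\qquad f_{N_a+1}=0,$$
and let $e$ be the first basis vector. After the Jordan–Wigner transformation, odd and even Majorana operators are coupled, up to irrelevant signs, by
$$B=\begin{pmatrix}B_1&0\\-J_0ee^T&B_2^T\end{pmatrix}.$$

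Let $U=B(B^TB)^{-1/2}$. The free-fermion solution [12,13] states that the ES consists of the products $\prod_i(1\pm\nu_i)/2$, where $\nu_1\le\nu_2\le\dots$ are the singular values of the block $U_{11}$. Since $U$ is orthogonal, $\nu_i^2=1-s_i^2$, where the $s_i$ are the singular values of $W=U_{12}$, padded with zeros.

For any contraction $W$, let $\Delta\lambda_k(W)$ denote the gaps given by this rule. Changing one factor at a time and using Cauchy–Schwarz gives
$$|\Delta\lambda_k(W)-\Delta\lambda_k(\tilde W)|\le\sum_i|\nu_i-\tilde\nu_i|\le\Big[\sum_i|s_i-\tilde s_i|\sum_i(s_i+\tilde s_i)\Big]^{1/2}.\tag{8}$$
By Mirsky's inequality, $\sum_i|s_i-\tilde s_i|$ is at most the trace norm $\|W-\tilde W\|_1$.

For $\omega=e^{-\Gamma}$ define
$$R_a=(B_a^TB_a+\omega^2)^{-1},\quad G_a=\omega\,e^TR_ae,\quad r=J_0^2G_1G_2,\quad Z=\tfrac12\ln r .$$
Since $G_a\le1/\omega$, we have $Z\le\Gamma+\ln J_0$.

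The Schur complement of the second block of $B^TB+\omega^2$ is $R_1^{-1}+J_0^2\omega G_2ee^T$. Hence $\mathcal G=(B^TB+\omega^2)^{-1}$ has blocks
$$\mathcal G_{11}=R_1-\frac r{1+r}\frac{R_1ee^TR_1}{e^TR_1e},\qquad \mathcal G_{12}=\frac{J_0}{1+r}R_1e\,(B_2R_2e)^T.\tag{9}$$
Substituting in $U=\frac2\pi\int_0^\infty B\mathcal G\,d\omega$ gives
$$W=\frac1\pi\int_{-\infty}^\infty\frac{x_1x_2^T}{\cosh Z}\,d\Gamma,\qquad x_a=\frac{B_aR_ae}{\sqrt{e^TR_ae}} .\tag{10}$$

We estimate the integrand variationally. On one side,
$$\mathcal E:=\omega/G=\min_{f_1=1}\big(\|B_af\|^2+\omega^2\|f\|^2\big).$$
Put $X_n=\sum_{i=1}^n\ln(J_i/h_i)$ and $f_{i+1}=e^{-X_i}\psi_i$. Then
$$\mathcal E=\min_{\psi_0=1,\ \psi_N=0}\ \sum_{i=1}^Ne^{-2X_{i-1}}\Big[h_i^2(\psi_{i-1}-\psi_i)^2+\omega^2\psi_{i-1}^2\Big].\tag{11}$$
The minimizer is nonnegative and nonincreasing, because replacing $\psi$ by the positive part of its running minimum cannot increase the sum. The components of $x$ are
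$$h_ie^{-X_{i-1}}(\psi_{i-1}-\psi_i)/\sqrt{\mathcal E}.$$
Thus $\|x\|\le1$, and the integrand of (10) has nonnegative entries.

Define
$$\mathcal R_n=\sum_{i=1}^nh_i^{-2}e^{2X_{i-1}},\qquad\mathcal M_n=\sum_{i=1}^ne^{-2X_{i-1}}.$$
For $0\le n\le n'\le N$,
$$\mathcal E\le\mathcal R_n^{-1}+\omega^2\mathcal M_n,\tag{12a}$$
$$\psi_n-\psi_{n'}\le\sqrt{\mathcal E(\mathcal R_{n'}-\mathcal R_n)},\tag{12b}$$
$$\omega^2\mathcal M_n\psi_n^2\le(1-\|x\|^2)\,\mathcal E.\tag{12c}$$
These follow respectively from the trial function $(1-\mathcal R_i/\mathcal R_n)_+$, from Cauchy–Schwarz, and from the monotonicity of $\psi$. They imply
$$\tfrac12\min\Big(\omega\mathcal R_n,\frac1{\omega\mathcal M_n}\Big)\le G\le4\max\Big(\omega\mathcal R_n,\frac1{\omega\mathcal M_n}\Big),\qquad G\le\omega\mathcal R_N.\tag{13}$$

### B. Bounds on the Schmidt gap

**Proposition.** *For arbitrary positive couplings,*
$$\exp\Big[-\frac1\pi\int_{-\infty}^\infty\ln(1+r)\,d\Gamma\Big]\le\Delta\lambda\le\Big(1+\tfrac14\sup_\omega r\Big)^{-1/2}.\tag{14}$$

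*Proof.* Since $\Delta\lambda=\nu_1\prod_{i\ge2}(1+\nu_i)/2$, we have $|\det U_{11}|\le\Delta\lambda\le\nu_1$. Determinants of this type also give the magnetization of layered Ising models [14].

Write $|B_1|=(B_1^TB_1)^{1/2}$. By (9), $U_{11}$ is an orthogonal matrix times $1-\mathcal K$, where
$$\mathcal K=\frac2\pi\int_0^\infty\frac r{1+r}\,\frac{|B_1|R_1ee^TR_1}{e^TR_1e}\,d\omega .$$
This matrix is similar to $\int\frac r{1+r}\chi\chi^Td\omega$, with $\chi=(2|B_1|/\pi)^{1/2}R_1e/\sqrt{e^TR_1e}$. The inequality $R_1ee^TR_1\le(e^TR_1e)R_1$ gives $\int\chi\chi^Td\omega\le1$. The inequality $\||B_1|R_1\|\le1/(2\omega)$ gives $\|\chi\|^2\le1/(\pi\omega)$.

For each unit eigenvector $f$ of the symmetric matrix, $(f\cdot\chi)^2d\omega$ is a measure of mass at most one. Applying Jensen's inequality to $\ln(1-t)$ with this measure and summing over $f$ proves the lower bound.

For the upper bound, use an eigenbasis of $|B_1|$ in which $e$ has nonnegative components. There $\mathcal K$ has nonnegative entries and spectral radius below one. So, for fixed $B_1$, the norm $1/\nu_1=\|\sum_n\mathcal K^n\|$ increases when $r$ increases pointwise.

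The spectral decomposition of $G_2$ shows that, for every $\omega_0>0$,
$$G_2(\omega)\ge\omega_0G_2(\omega_0)\frac{\omega}{\omega^2+\omega_0^2}.$$
Replace side 2 by one spin with field $\omega_0$, and $J_0^2$ by $J_0^2\omega_0G_2(\omega_0)$. This lowers $r$ and hence raises $\nu_1$. Doing the same to side 1 leaves two spins with fields $\omega_0$ and bond $\omega_0\sqrt{r(\omega_0)}$. For them $\nu_1=[1+r(\omega_0)/4]^{-1/2}$. ∎

These bounds locate the transition. Let $N_1,N_2\to\infty$ at fixed $\mu$. If $\mu>0$, then $\mathcal R_\infty<\infty$ almost surely and $G\le\min(\omega\mathcal R_\infty,1/\omega)$, so the gap stays open. If $\mu<0$, then $\mathcal M_\infty<\infty=\mathcal R_\infty$, so $\sup r\to\infty$ by (13) and the gap closes.

### C. Reduction to Brownian paths

We use the Komlós–Major–Tusnády theorem [15]. It couples $n$ steps of a centered i.i.d. walk having an exponential moment to a Brownian motion of equal variance, so that their maximal distance exceeds $C\ln n+t$ with probability at most $Ce^{-ct}$.

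Extend each walk $X$ indefinitely and apply this coupling independently on the blocks of steps between successive powers of two. We obtain independent Brownian motions $Y_1,Y_2$ of unit variance and drift $-\delta/\Lambda$, with $X_i\approx Y(\sigma^2i)$. The centered paths do not depend on $\mu$. For $n$ a power of two, let $\mathcal F_n$ be generated by $J_0$ and the blocks up to step $n$. Later Brownian increments are independent of $\mathcal F_n$.

Let $M_a(t)$ and $-m_a(t)$ be the running maximum and minimum of $Y_a$. Let $\rho_a(\Gamma)$ be the time at which the range $M_a+m_a$ reaches $\Gamma$. Path $a$ *ends* at time $T_a=\sigma^2N_a$. Define
$$z(\Gamma)=\sum_{a=1}^2M_a\big(\rho_a(\Gamma)\wedge T_a\big)-\Gamma .\tag{15}$$
This function is piecewise linear with slopes $0,\pm1$ and tends to $-\infty$. Let $\mathcal D(K)$ count its downward zero crossings in $[K,\infty)$.

For $K$ a large power of two, call $[K,2K]$ *level* $K$. Put $g=K^{1/10}$, and let $n_K$ be the smallest power of two above $K^{9/4}$. The *marks* of the level are the following points of it:

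- its two endpoints;
- the range of either path at a time $t\le T_a$ when that path is midway between its running extremes;
- the range of either path at its end.

Between consecutive marks, each path has either ended or stays in one half of its range. The slope of $z$ is constant there. The level is *good* if both of the following hold, and *bad* otherwise.

**(G1)** Both ranges exceed $2K$ at time $\sigma^2n_K$. For $i\le n_K$ and $\sigma^2(i-1)\le t\le\sigma^2i$, the quantities $|\ln J_0|$, $|\ln h_i|$ and $|X_{i-1}-Y(t)|$ are at most $K^{1/20}$.

**(G2)** $|z|>4g$ at every mark.

**Lemma 1.** *On a good level, $Z=z+o(g)$ and, in trace norm,*
$$\frac1\pi\int_K^{2K}\frac{x_1x_2^T}{\cosh Z}\,d\Gamma=\sum\hat x_1\hat x_2^T+O(e^{-cg}).\tag{16}$$
*The sum has one term for each downward crossing of $z$ in the level. The $\hat x_a$ are unit vectors with nonnegative entries.*

*Proof.* Let $n(\Gamma)=\lceil(\rho(\Gamma)\wedge T)/\sigma^2\rceil$. By (G1),
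$$\ln\mathcal R_{n(\Gamma)}=2M+o(g),\qquad\ln\mathcal M_{n(\Gamma)}=2m+o(g),$$
with $M,m$ evaluated at $\rho(\Gamma)\wedge T$. Either $M+m=\Gamma$, or $M+m<\Gamma$ and $n(\Gamma)=N$. In both cases (13) gives $\ln G=2M-\Gamma+o(g)$. Hence $Z=z+o(g)$.

A flat piece of $z$ extends to a mark. By (G2), the set $\{|z|\le g\}$ is therefore a union of windows $|\Gamma-\Gamma_0|\le g$ around crossings $\Gamma_0$, and no mark is within $4g$ of a crossing. The rest of the level contributes $O(Ke^{-g/2})$ to (16).

Fix a window and put $n=n(\Gamma_0-3g)$, $n'=n(\Gamma_0+3g)$. On either side, $\omega^2\mathcal M_n\mathcal R_n\le e^{-3g}$ throughout the window.

*Downward crossing.* Equation (12a) gives $\mathcal E\mathcal R_n\le1+e^{-3g}$. If the path has ended, $\psi_n=0$. Otherwise it stays in the lower half of its range between steps $n$ and $n'$, so
$$\mathcal R_{n'}-\mathcal R_n\le e^{-K/2}\mathcal R_n,\qquad\omega^2\mathcal M_{n'}\mathcal R_n\ge e^{3g}.$$
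Then (12b) and (12c) give $\psi_n=O(e^{-g})$.

Let $\hat x$ have components $h_i^{-1}e^{X_{i-1}}/\sqrt{\mathcal R_n}$ for $i\le n$, and zero afterwards. Since
$$1\ge x\cdot\hat x=\frac{1-\psi_n}{\sqrt{\mathcal E\mathcal R_n}},$$
we obtain $\mathcal E\mathcal R_n=1+O(e^{-g})$ and $\|x-\hat x\|=O(e^{-g/2})$. It follows that $Z=\Gamma_1-\Gamma+O(e^{-g})$ for a constant $\Gamma_1=\Gamma_0+o(g)$. As $\int dt/\cosh t=\pi$, the window contributes $\hat x_1\hat x_2^T+O(e^{-cg})$.

*Upward crossing.* Each path stays in the upper half of its range, so
$$\mathcal M_{n'}-\mathcal M_n\le e^{-K/2}\mathcal M_n,\qquad\omega^2\mathcal M_n\mathcal R_{n'}\ge e^{3g}.$$
Equation (12a) at $n'$ gives $\mathcal E\le\omega^2\mathcal M_n[1+O(e^{-g})]$. Then (12b) gives $1-\psi_n=O(e^{-g})$, and (12c) gives $\|x\|^2=O(e^{-g})$. The window contributes $O(e^{-cg})$.

There are at most $K$ windows, so summing the errors proves (16). ∎

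**Lemma 2.** *For $K\le\Lambda^{1/2}$, the event that level $K$ is bad belongs to $\mathcal F_{n_K}$ and has probability at most $CK^{-9/10}$. The probability that some level $K>\Lambda^{1/2}$ is bad is $O(\Lambda^{-9/20})=o(\Lambda^{-\beta})$.*

*Proof.* For $K\le\Lambda^{1/2}$ we have $n_K<N_a$. Under (G1), the marks and $z$ on the level are determined by time $\sigma^2n_K$. This gives measurability.

In each time interval of length $K^2$, a path moves by more than $2K$ with probability bounded below, whatever its drift. Together with the coupling and the exponential moments, this shows that (G1) fails with probability at most $Ce^{-K^c}$.

Between midpoint visits giving different marks, a path travels at least $K/2$. The embedded walk with steps $\pm K/4$ exceeds the range $2K$ within a bounded mean number of steps. Thus the mean number of marks is bounded.

Condition on one path and fix one of its marks $\Gamma$, or an endpoint. The other path enters (15) through $\min\{M(\rho(\Gamma)),M(T)\}$. With $d=\delta/\Lambda$, the gambler's ruin formula gives
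$$\mathbb P\big(M(\rho(\Gamma))\le t\big)=\frac{1-e^{-2dt}}{1-e^{-2d\Gamma}},\qquad 0\le t\le\Gamma .$$
The density is at most $\Gamma^{-1}+2|d|$. The density of $M(T)$ is at most $C(T^{-1/2}+|d|)\le C/\Lambda$. So (G2) fails with probability at most $Cg(K^{-1}+\Lambda^{-1})$.

Sum this bound over $\Lambda^{1/2}<K\le\Lambda^2$. For $K>\Lambda^2$, failure of (G2) requires $M_1(T_1)+M_2(T_2)\ge K/2$. In both regimes this has probability at most $Ce^{-cK/\Lambda}$. ∎

The same density bound shows that almost surely every zero of $z$ at positive $\Gamma$ is a crossing.

## IV. Finite-size scaling

### A. Statistics of the crossings

Let $\tau_a(\Gamma)$ be the first time that $Y_a$ rises by $\Gamma$ above its running minimum. Put $\xi_a(\Gamma)=m_a(\tau_a(\Gamma))$, with $\xi_a=\infty$ if the path ends first, and let
$$\zeta=\xi_1+\xi_2-\Gamma .$$
Since $\rho_a\le\tau_a$, we have $\zeta\ge-z$. Equality holds wherever $z$ is increasing, because there $\rho_a=\tau_a$ on both sides. Hence, starting from $z<0$, the next zero of $z$ is the next zero of $\zeta$.

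A *negative state* $(K,\zeta_0)$ means that $z(K)<0$, the paths are known up to the times $\tau_a(K)$, and $\zeta(K)=\zeta_0$. A *positive state* is its image under $Y_a\to-Y_a$. Define
$$s=K+\zeta_0,\qquad\Theta_v=\frac{(\ln\Lambda)^{2v}}{5^v(2v)!}\Lambda^{-\beta}.$$

**Lemma 3.** *Let $K\ge1$, and let the remaining lengths of the paths be $\ell_a\Lambda^2$. From a negative state,*
$$\mathbb P(\mathcal D(K)\le v)\le Cs^\beta\Theta_v,\qquad\frac{\mathbb P(\mathcal D(K)\le v)}{\Theta_v}\to\eta(K,\zeta_0)\,\Phi(\ell_1,\ell_2,\delta).$$
*Here $\Phi$ is as in the Theorem, $\eta>0$ depends only on the state, and the convergence is locally uniform in the state. From a positive state, the probability is at most $Cs^\beta\Theta_v/\ln\Lambda$.*

*Proof.* Call a zero of $z$ *live* if neither path has ended at that scale. Upward crossings are live, as are all zeros preceding a live one. So $\mathcal D(K)\le v$ means at most $2v$ further live zeros from a negative state, and at most $2v-1$ from a positive state.

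**Step 1: exponential lengths.** In Steps 1–3, measure heights in units of $\Lambda$ and times in units of $\Lambda^2$. Give the paths independent exponential lengths of rates $p_1,p_2$. For $\delta>0$ we also allow $p_1=p_2=0$. The upper bounds are trivial for $s\ge1$, so assume $s<1$.

Taylor's formula for stopped Brownian motion [16] states that, for $\theta>0$,
$$[e^{-\theta\xi_a(\Gamma)}]_D=\frac{b_a}{u_a+\theta},\qquad b_a=\frac{\kappa_ae^{-\delta\Gamma}}{\sinh\kappa_a\Gamma}.$$
By the strong Markov property at $\tau_a(\Gamma)$, the process $\xi_a$ has independent increments. Thus $\zeta$ falls at unit speed and makes upward jumps, possibly infinite, at locally bounded rates.

Let $w(\Gamma,\zeta)$ be its density before hitting zero, and let $\hat w(\Gamma,\theta)$ be the Laplace transform. With $\Xi=\prod_ab_a/(u_a+\theta)$, the forward equation is
$$\partial_\Gamma\hat w=\theta\hat w-w(\Gamma,0)+\hat w\,\partial_\Gamma\ln\Xi .$$
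Its solution is unique because the jump rates are locally bounded. Extending the two-parameter ansatz of Refs. [4,5,9], put $\hat w=\Xi\,(\alpha+\gamma\theta)$. Then $w(\Gamma,0)=b_1b_2\gamma$, and the equation closes:
$$\gamma'=\alpha-(u_1+u_2)\gamma,\qquad\alpha'=-u_1u_2\gamma .\tag{17}$$
The substitution $\gamma=e^{\delta\Gamma}S^{1/2}y$ turns (17) into (2). The next live zero therefore has density
$$w(\Gamma,0)=e^{-\delta\Gamma}S^{3/2}y(\Gamma).\tag{18}$$
Every solution of (2) is $O(\Gamma e^{|\kappa_1-\kappa_2|\Gamma/2})$ at infinity, and $|\delta|\le\kappa_a$. So (18) decays exponentially.

**Step 2: initial conditions.** From a negative state no zero occurs before $s$, and $\zeta(s)$ has transform $\Xi(s)/\Xi(K)$. This is an atom at zero plus a term of the assumed form. With $q=K/s$,
$$\alpha(s)=1-q^2+O(s),\qquad\gamma(s)/s=2q(1-q)+O(s).$$

At a live downward crossing of scale $s$, both paths sit at their minima and $m_1+m_2=s$. The process regenerates there, with $\alpha(s)=1$ and $\gamma(s)=0$. By reflection, the same holds after an upward crossing, with $\delta$ replaced by $-\delta$.

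In each case, matching to $y_\pm$ as $s\to0$ gives
$$y=\beta\big[\eta+O(s^{1+\beta})\big]y_++O(s^{3-\beta})y_-,\qquad\eta=\frac{(3-\beta)\alpha-\gamma/s}{\sqrt5}\,s^\beta .\tag{19}$$
In $\eta$ we use the leading values of $\alpha(s)$ and $\gamma(s)/s$. For a negative state $\eta>0$. At a regeneration $\eta=(3-\beta)s^\beta/\sqrt5$.

Consequently the density (18) is at most $Cs^\beta\Gamma^{-1-\beta}$ on $[s,1]$, and its mass beyond $1$ is $O(s^\beta)$. It is asymptotic to $\beta\eta\,\Gamma^{-1-\beta}$ for $s\ll\Gamma\ll1$.

**Step 3: counting zeros.** Fix a small $\epsilon$. The probability of no live zero before $\epsilon$ is $\hat w(\epsilon,0)$ plus the probability that $\zeta$ has jumped to infinity first. Such jumps have rate $O(\Gamma)$, since $u_a/b_a=1+p_a\Gamma^2+\dots$. As $s\to0$, the total is
$$\eta\big[\epsilon^{-\beta}+O(\epsilon^{1-\beta})+o(1)\big].$$
Subtract the integral of (18) over $(\epsilon,\infty)$ and then let $\epsilon\to0$. By (3), the probability of no live zero at all is $\eta[\hat\Phi+o(1)]$.

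Now consider exactly $i$ live zeros $s<\Gamma_1<\dots<\Gamma_i<1$. By Step 2, their density with respect to $\prod_ld\ln\Gamma_l$ is at most $Cs^\beta$. For $i=2v$ and $s\ll\Gamma_1\ll\dots\ll\Gamma_i\ll1$, it is to leading order
$$\beta\eta\,\Gamma_1^{-\beta}\cdot\prod_{l=2}^{2v}\frac{(\Gamma_{l-1}/\Gamma_l)^\beta}{\sqrt5}\cdot\frac{3-\beta}{\sqrt5}\Gamma_{2v}^\beta\,\hat\Phi=5^{-v}\eta\,\hat\Phi .$$
The region of integration has volume $\ln^{2v}(1/s)/(2v)!$.

Every other possibility loses at least one power of $\ln(1/s)$. These possibilities are fewer zeros, a bounded ratio of consecutive scales, a zero at the atom $s$, and a zero beyond $1$. This proves all the claims for exponential lengths, with $\hat\Phi$ in place of $\Phi$. Returning to the original units supplies the factor $\Lambda^{-\beta}$, since $\eta$ is homogeneous of degree $\beta$.

For $p_1=p_2=0$, Eq. (2) is Legendre's equation in the variable $\coth\delta\Gamma$, and
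$$y_+=\frac{\Gamma_E(\phi+\frac12)}{\sqrt\pi\,\Gamma_E(\phi)}\Big(\frac2\delta\Big)^{\phi}Q_{\phi-1}(\coth\delta\Gamma).$$
Here $b_a=u_a$, so $\hat\Phi$ equals $\alpha(\infty)=2\delta\,y'(\infty)$ for $y=\beta y_+$. The derivative of $Q_{\phi-1}(\coth\delta\Gamma)$ tends to $\delta$. This gives the value in (6).

**Step 4: fixed lengths.** Write $P_\Lambda(\ell,\delta)=\mathbb P(\mathcal D(K)\le v)/\Theta_v$ with $\ell=(\ell_1,\ell_2)$. Lengthening a path can only add live zeros, so $P_\Lambda$ is nonincreasing in each $\ell_a$. Comparison with exponential lengths of mean $\min(1,\ell_1,\ell_2)$, followed by Brownian rescaling, gives
$$P_\Lambda\le Cs^\beta\min(1,\ell_1,\ell_2)^{-\beta/2}.$$
The bound for positive states follows in the same way.

Apply Helly's selection theorem, dominated convergence and uniqueness of Laplace transforms. They yield a monotone function $\Phi(\cdot,\delta)$ satisfying (5), with $P_\Lambda\to\eta\Phi$ at its continuity points.

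To exclude discontinuities, use the Cameron–Martin formula. It expresses $e^{\delta^2(\ell_1+\ell_2)/2}P_\Lambda$ as a positive mixture of exponentials in $\delta$. This function is log-convex and locally bounded, hence locally Lipschitz in $\delta$, uniformly in $\Lambda$. Brownian scaling then gives, for $t$ near $1$,
$$P_\Lambda(t^2\ell,\delta)=t^{-\beta}P_{t\Lambda}(\ell,t\delta)+o(1)=P_{t\Lambda}(\ell,\delta)+O(|t-1|)+o(1).$$
The point $t^2\ell$ is a continuity point for all but countably many $t$. Taking such $t$ on both sides of $1$ shows that $\Phi$ has no jump along any ray. By monotonicity it is continuous in $\ell$. With the Lipschitz bound, the convergence is locally uniform in $(\ell,\delta)$. The argument applies along any convergent sequence of states.

In regime (ii), monotonicity places the limit points of $P_\Lambda/\eta$ between $\hat\Phi(0,0,\delta)$ and $\hat\Phi(p,p,\delta)$ for every $p>0$. Letting $p\to0$ in (3) identifies the limit as (6).

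Finally, for $\delta>0$, $\Phi$ is at least the positive value (6). A finite log-convex function on the line that vanishes at one point vanishes everywhere. Hence $\Phi>0$ for all $\delta$ at finite lengths. ∎

We need Lemma 3 conditionally on $\mathcal F_n$, for $n\le\Lambda^{3/2}$. Let $K'$ be $K$ plus the two ranges at time $\sigma^2n$. Run the paths to $\rho_a(K')$, which reveals the sign of $z(K')$, and then on to the corresponding state at scale $K'$.

If $K'\le\Lambda$, this uses more than half of either path with probability $O(e^{-c\Lambda^2/K'^2})$, and $s$ has conditional mean $O(K')$. Therefore
$$\mathbb P(\mathcal D(K)\le v\mid\mathcal F_n)\le CK'^\beta\Theta_v .\tag{20}$$
For $K'>\Lambda$ this is trivial.

Now fix $K$ and $n$. As the drift vanishes, the state converges almost surely. If $z$ is positive somewhere in $[K,K']$, then either the state is positive or a downward crossing has already been used. Both cases lose a logarithm. Using (20) for uniform integrability, we get
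$$\mathbb P(\mathcal D(K)\le v\mid\mathcal F_n)/\Theta_v\to\eta_{K,n}\,\Phi\quad\text{in }L^1.\tag{21}$$
Here $\eta_{K,n}$ is the conditional mean of $\eta\,\mathbf 1\{z<0\text{ on }[K,K']\}$ for infinite driftless paths. It has positive mean and does not depend on $v$, $\ell_a$ or $\delta$.

### B. Mean Schmidt gaps

We now prove the Theorem. Let $W_K$ be the part of (10) with $\Gamma\le K$. Entrywise $0\le W_K\le W$, so $W_K$ is a contraction. The bound $Z\le\Gamma+\ln J_0$ gives $\|W_K\|_1\le C(K+|\ln J_0|)$.

**Each downward crossing doubles the spectrum.** Suppose all levels from $K$ on are good. Lemma 1 gives
$$W=W_K+\sum_{l=1}^{\mathcal D(K)}\hat x_1^l(\hat x_2^l)^T+O(\varepsilon),\qquad\varepsilon=e^{-cK^{1/10}}.$$
Applied to $\hat x_2^l$, the explicit terms give $\hat x_1^l$ plus a vector with nonnegative entries. Since $\|W\|\le1$, that vector has norm $O(\sqrt\varepsilon)$. The same reasoning applies to the transpose.

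Thus $W_K\hat x_2^l$, $W_K^T\hat x_1^l$, and the overlaps between different $\hat x_a^l$ are all $O(\sqrt\varepsilon)$. Any fixed number of the rank-one terms therefore splits off as an identity block, with trace-norm error $O(\sqrt\varepsilon)$. A unit singular value replaces each $\lambda_i$ by two copies of $\lambda_i/2$. After decreasing $c$, Eq. (8) gives, for $k=2^vj$,
$$\Delta\lambda_k=\begin{cases}2^{-v}\Delta\lambda_j(W_K)+O(e^{-cK^{1/10}}),&\mathcal D(K)=v,\\[2pt] O(e^{-cK^{1/10}}),&\mathcal D(K)>v.\end{cases}\tag{22}$$
In the second case we set the $v+1$ smallest $\nu_i$ to zero. All multiplicities then become divisible by $2^{v+1}$, which closes gap $k$.

**Irregular samples.** Fix a large $K$. Call a sample *regular* if $\mathcal D(K)\le v$ and all levels from $K$ on are good. Otherwise let $K_*\ge K$ be the last level that is bad or has $\mathcal D(K_*)>v$. Then $\mathcal D(2K_*)\le v$.

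Suppose level $K_*$ is bad and $K_*\le\Lambda^{1/2}$. Apply (20) at scale $2K_*$ with $n=n_{K_*}$. All moments of $K'/K_*^{9/8}$ are bounded. By Lemma 2 and Hölder's inequality, this case has probability at most
$$C\big(K_*^{-9/10}\big)^{2/3}K_*^{9\beta/8}\,\Theta_v\le CK_*^{-1/6}\Theta_v .$$
Bad levels above $\Lambda^{1/2}$ have total probability $o(\Theta_v)$.

If level $K_*$ is good, the second line of (22) applies at $K_*$. By (20) with $n=1$, the contribution to the mean gap is at most $Ce^{-cK_*^{1/10}}K_*^\beta\Theta_v$.

Summing over levels, irregular samples contribute at most
$$\big[CK^{-1/6}+o(1)\big]\Theta_v\tag{23}$$
to $[\Delta\lambda_k]_D$. The same bound holds for their contribution to $\mathbb P(\mathcal D(K)\le v)$, because on that event level $K_*$ must be bad.

**Locality of $W_K$.** Let $W_{K,n}$ be the corresponding matrix for the chain truncated to $n$ spins on each side. It is $\mathcal F_n$-measurable. Truncation restricts the minimization (11) to a subspace; call the new minimum $\mathcal E_n$.

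Setting the original minimizer $f$ to zero after site $i\le n$ costs at most $h_i^2f_i^2$. Since $\omega^2\sum_if_i^2\le\mathcal E$, for $\Gamma\le K$ we have
$$0\le\mathcal E_n-\mathcal E\le\min_{i\le n}h_i^2f_i^2\le\frac{e^{2K}\mathcal E}{\sum_{i\le n}h_i^{-2}} .$$
The difference $\mathcal E_n-\mathcal E$ is also the squared distance between the two minimizers in the quadratic form being minimized. It therefore controls the change in $x$ as well as in $Z$.

For regular samples with $\sum_{i\le n}h_i^{-2}\ge cn$ on both sides, it follows that $\|W_K-W_{K,n}\|_1\le Ce^{CK}n^{-1/2}$. The condition on the sums fails with probability $O(e^{-cn})$. By (20) and Cauchy–Schwarz, its failure contributes $O(K^\beta e^{-cn})\Theta_v$.

**Passage to the limit.** At fixed $K$, samples with $\mathcal D(K)<v$ have probability $o(\Theta_v)$. Combining the preceding estimates with (8) and (21) gives
$$\limsup_{\Lambda\to\infty}\Big|\frac{2^v[\Delta\lambda_k]_D}{\Theta_v}-A_j(K,n)\,\Phi\Big|\le CK^{-1/6}+Ce^{CK}n^{-1/4},$$
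where $A_j(K,n)=[\eta_{K,n}\,\Delta\lambda_j(W_{K,n})]_D$ is evaluated at $\mu=0$.

Take $n=2^{K^2}$ and let $K\to\infty$. The right side vanishes. Since $\Phi>0$, the numbers $A_j(K,n)$ form a Cauchy sequence. Their limit $A_j$ does not depend on $v$, $\ell_a$ or $\delta$, and (4) follows.

**Positivity of $A_1$.** Take $v=0$. By (21),
$$\mathbb P(\mathcal D(K)=0)\ge\mathbb P(\mathcal D(1)=0)\ge c\Lambda^{-\beta}.$$
By (23), regular samples have probability at least $c\Lambda^{-\beta}/2$ for a sufficiently large fixed $K$.

On these samples $z$ has no zero above $K$. The proof of Lemma 1 then gives $Z\le-\Gamma^{1/10}/2$ for $\Gamma\ge K$. For $\Gamma\le K$ we have $Z\le\Gamma+K^{1/20}$. The integral in (14) is thus bounded by a constant depending only on $K$. Hence $[\Delta\lambda]_D$ is at least a constant times $\Lambda^{-\beta}$, and $A_1>0$. ∎

## V. Conclusions

The mean Schmidt gap of the random transverse-field Ising chain obeys finite-size scaling with $\beta=(3-\sqrt5)/2$ and $\nu=2$ exactly, for weak as well as strong disorder. The disorder distribution enters only through $\sigma$ and one amplitude. The dependence on the length, the position of the cut and the distance from criticality is given by Eqs. (2)–(6). The gaps at $k=2,4,8,\dots$ share that amplitude and scaling function, and are larger by universal powers of $\ln L$.

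For odd $j\ge3$ we have shown that $A_j$ exists, but not that it is nonzero. The proof relies on free fermions, so it does not determine the Schmidt-gap exponent of the random spin-1 chain also studied in Ref. [3].
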